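\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Lbb}{{\mathbb{L}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\ocaM}{{\overline{\mathcal{M}}}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qede}{\hfill $\lrcorner$}

\title[Asymptotic log concavity for $\overline{\mathcal M}_{0,n}$]
{A short proof of asymptotic log concavity for the Grothendieck class of
$\overline{\mathcal M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi, Chen, and Marcolli proved that the Betti numbers of $\overline{\mathcal M}_{0,n}$
satisfy the ultra-log-concavity inequality in any fixed degree once $n$ is large enough.
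We give a short and elementary proof, which consists in dividing Keel's recursion by an
exponential and passing to the limit. It uses no generating functions, no closed formula
for the Betti numbers, and no information on the zeros of the Poincar\'e polynomial.
The limiting recursion counts trees, and this also yields the exact asymptotics of each
Betti number.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

The even Betti numbers of a complex projective manifold weakly increase up to the middle
degree and then decrease, by Hard Lefschetz. No such general principle makes them
log-concave, and when they are, the reason has to be found in the variety at hand.

This note concerns the variety $\ocaM_{0,n}$, $n\ge 3$, parametrizing stable curves of
genus~$0$ with $n$ marked points. With $\Lbb=[\Abb^1]$, its class in the Grothendieck ring
of complex varieties is $P_n(\Lbb)$, where
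\[
P_n(t)=\sum_{k\ge 0} a_{n,k}\,t^k\,,\qquad a_{n,k}=\rk H^{2k}(\ocaM_{0,n})\,.
\]
We give a new proof of the main result of Aluffi, Chen, and Marcolli.

\begin{theorem}[{\cite[Theorem~1.1]{ACM}}]\label{thm:main}
For every $i\ge 1$ there is an integer $N$ such that, for all $n\ge N$,
\begin{equation}\label{eq:ulc}
\left(\frac{a_{n,i}}{\binom {n-3}i}\right)^2 \ge \frac{a_{n,i-1}}{\binom {n-3}{i-1}}\cdot
\frac{a_{n,i+1}}{\binom {n-3}{i+1}}\,.
\end{equation}
In fact, the left-hand side divided by the right-hand side tends to $+\infty$ with~$n$.
\end{theorem}

As observed in~\cite{ACM}, the inequality holds because $a_{n,k}$ grows like a positive
multiple of $(k+1)^n$, and all the work lies in establishing this rate of growth. The value
of the multiple plays no role in Theorem~\ref{thm:main}, but our argument determines it as
well.

\begin{theorem}[{\cite[Theorem~1.3]{ACM}}]\label{thm:asy}
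For fixed $k\ge 0$ and $n\to\infty$,
\[
a_{n,k}\sim \frac{(k+1)^{k+n-1}}{(k+1)!}\,.
\]
\end{theorem}

Several routes to Theorem~\ref{thm:main} are known. The one in~\cite{ACM} converts Keel's
recursion~\cite{Kee} into differential equations for the generating functions of the
individual Betti numbers, and controls the solutions by an induction on~$k$ involving
products of arbitrarily many of them and an identity for the Lambert $W$ function.
Readdy~\cite{Rea} had earlier studied the growth of these numbers, also by means of
generating functions. A second route passes through the closed formulas of Aluffi,
Marcolli, and Nascimento~\cite{AMN}. Their formula in terms of Stirling numbers was reproved
in~\cite{EFMPV}, and Cotti~\cite{Cot} gave a short derivation of it from the generating
series of Getzler~\cite{Get} and Manin~\cite{Man}. By estimating the terms of another
formula from~\cite{AMN}, Nascimento~\cite{Nas} extended both theorems to degrees of order
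$n/\log n$. Choi, Kiem, and Lee~\cite{CKL24, CKL25} obtained analogues and generalizations
that account for the action of the symmetric group, through a description of the cohomology
by weighted rooted trees.

Finally, B\'erczi and Kiem~\cite{BK} proved that $P_n(t)$ is real-rooted, as conjectured
in~\cite{ACM}. By Newton's inequalities this gives~\eqref{eq:ulc} for all $n\ge i+4$, a
conclusion that our method does not reach. They construct a two-variable deformation
of~$P_n$, relate it to $P_n$ by solving a partial differential equation, locate its zeros by
Rolle's theorem, and follow these zeros as $t\to 0^-$ and $t\to-\infty$.\smallskip

The proof given here works on the recursion itself. In degree $k$, the recursion expresses
$a_{n+1,k}-a_{n,k}$, up to a negligible term, as a positive combination of binomial
convolutions of Betti numbers of lower degree. Growth rates add under binomial convolution:
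the convolution of $p^n$ and $q^n$ is $(p+q)^n$. Starting from the rate~$1$ in degree~$0$,
we get the rate $k+1$ in degree~$k$, and no cancellation can occur. The plan of inducting
on the degree and the deduction of~\eqref{eq:ulc} from the asymptotics are taken
from~\cite{ACM}. The simplification is that the induction only needs to carry the existence
of one positive limit.

We recall the recursion, with a proof, in~\S\ref{sec:rec}. The limit is taken
in~\S\ref{sec:coeff}, and the two theorems are read off in~\S\ref{sec:proof}.
In~\S\ref{sec:lower}, which is not needed for either theorem, we show that the same
quadratic recursion also gives a quick proof of the finer expansion obtained in~\cite{ACM}.

%%%

\section{Keel's recursion for the class of $\ocaM_{0,n}$}\label{sec:rec}

The only geometric input is the following formula of Keel~\cite[p.~550]{Kee}; see~\cite{MM}
for its counterpart in the Grothendieck ring.

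\begin{theorem}[Keel]\label{thm:keel}
We have $P_3=1$, and for $m\ge 3$
\begin{equation}\label{eq:keel}
P_{m+1}=(1+t)P_m+\frac t2\sum_{j=2}^{m-2}\binom mj P_{j+1}P_{m-j+1}\,.
\end{equation}
\end{theorem}

The formula is misprinted in~\cite{Kee}, as noted in~\cite{ACM}, so we include a
verification. It uses the standard description of the boundary and of the universal
curve~\cite{Knu, Kee}, and we claim no novelty for it.

\begin{proof}
The forgetful map $\ocaM_{0,m+1}\to\ocaM_{0,m}$ is the universal curve. Stratify the base by
dual trees, and let $S$ be a stratum of curves with $e$ nodes. The preimage of $S$ consists
of $e+1$ copies of $S\times\Pbb^1$, glued along $e$ disjoint sections, so its class is
\[
\big((e+1)(1+\Lbb)-e\big)[S]=(1+\Lbb)[S]+e\,\Lbb\,[S]\,.
\]
Each boundary divisor $D$ is a union of strata, and exactly $e$ of these divisors
contain~$S$. Summing over $S$ gives
\[
[\ocaM_{0,m+1}]=(1+\Lbb)[\ocaM_{0,m}]+\Lbb\sum_D\,[D]\,.
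\]
The divisors $D$ are indexed by the unordered partitions of $\{1,\dots,m\}$ into two parts,
of sizes $j\ge 2$ and $m-j\ge 2$, and $D\cong\ocaM_{0,j+1}\times\ocaM_{0,m-j+1}$. Since
$\ocaM_{0,3}$ is a point, all the classes $[\ocaM_{0,n}]$ are polynomials in $\Lbb$. The
virtual Poincar\'e polynomial identifies their coefficients with the even Betti numbers,
and~\eqref{eq:keel} follows.
\end{proof}

%%%

\section{The growth of the coefficient of $\Lbb^k$}\label{sec:coeff}

It is convenient to shift both indices. For $r\ge 1$, let
\[
b_r(m)=a_{m+1,r-1}\quad\text{for $m\ge 2$}\,,\qquad b_r(0)=b_r(1)=0\,.
\]
In particular, $b_1(m)=1$ for $m\ge 2$. Write
\[
(u*v)(m)=\sum_{j=0}^m\binom mj u(j)\,v(m-j)
\]
for the binomial convolution of two sequences. For $r\ge 2$, the coefficient of $t^{r-1}$
in~\eqref{eq:keel} gives
\begin{equation}\label{eq:rec}
b_r(m)-b_r(m-1)=b_{r-1}(m-1)+\frac12\sum_{p=1}^{r-1}(b_p*b_{r-p})(m)\,.
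\end{equation}
This also holds for $m=1,2$, where both sides vanish.

\begin{prop}\label{prop:lim}
For every $r\ge 1$, the sequence $b_r(m)/r^m$ converges to a positive real number $c_r$ as
$m\to\infty$. Moreover $c_1=1$, and for $r\ge 2$
\begin{equation}\label{eq:c}
c_r=\frac r{2(r-1)}\sum_{p=1}^{r-1}c_p\,c_{r-p}\,.
\end{equation}
\end{prop}

We use a standard fact about averages.

\begin{lemma}\label{lem:conv}
Let $p,q>0$. If $u(m)/p^m\to\lambda$ and $v(m)/q^m\to\mu$, with $\lambda,\mu$ finite, then
$(u*v)(m)/(p+q)^m\to\lambda\mu$.
\end{lemma}

\begin{proof}
We have $(u*v)(m)/(p+q)^m=\sum_{j=0}^m w_jx_j$, where
\[
w_j=\binom mj\frac{p^jq^{m-j}}{(p+q)^m}\,,\qquad
x_j=\frac{u(j)}{p^j}\cdot\frac{v(m-j)}{q^{m-j}}\,.
\]
The weights $w_j$ are positive with sum $1$, and the $x_j$ are bounded independently of $j$
and~$m$. Given $\epsilon>0$, choose $K$ so that $|x_j-\lambda\mu|\le\epsilon$ whenever
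$j\ge K$ and $m-j\ge K$. There are at most $2K$ other indices, and each has weight at most
$m^K\big(\max(p,q)/(p+q)\big)^m$, which tends to~$0$. Hence
$\limsup_m\big|\sum_j w_jx_j-\lambda\mu\big|\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lim}]
The case $r=1$ is clear. Let $r\ge 2$, assume the statement for smaller indices, and
divide~\eqref{eq:rec} by $r^m$. The first term on the right tends to~$0$, because
$b_{r-1}(m-1)=O((r-1)^m)$, and Lemma~\ref{lem:conv} applies to the others. Therefore
\[
\lim_{m\to\infty}\frac{b_r(m)-b_r(m-1)}{r^m-r^{m-1}}
=\frac r{r-1}\cdot\frac12\sum_{p=1}^{r-1}c_p\,c_{r-p}>0\,.
\]
Since $r^m$ increases strictly to infinity, $b_r(m)/r^m$ has the same limit as this quotient
of increments, by the Stolz--Ces\`aro theorem.
\end{proof}

\begin{example}
From~\eqref{eq:c} we find $c_2=1$, $c_3=\frac32$, $c_4=\frac83$. That is,
\[
a_{n,1}\sim\tfrac12\cdot 2^n\,,\qquad a_{n,2}\sim\tfrac12\cdot 3^n\,,\qquad
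a_{n,3}\sim\tfrac23\cdot 4^n\,,
\]
in agreement with the exact expressions listed in~\cite[\S5]{ACM}.
\qede\end{example}

%%%

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:asy}}\label{sec:proof}

In the original indices, Proposition~\ref{prop:lim} says that for every $k\ge 0$
\begin{equation}\label{eq:growth}
a_{n,k}\sim c_{k+1}(k+1)^{n-1}\,,\qquad c_{k+1}>0\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, the quotient of the two sides of~\eqref{eq:ulc} is
\[
\frac i{i+1}\cdot\frac{n-i-3}{n-i-2}\cdot\frac{a_{n,i}^2}{a_{n,i-1}\,a_{n,i+1}}
\;\sim\;\frac i{i+1}\cdot\frac{c_{i+1}^2}{c_i\,c_{i+2}}
\left(\frac{(i+1)^2}{i(i+2)}\right)^{n-1}
\]
by~\eqref{eq:growth}. This tends to $+\infty$, because $(i+1)^2>i(i+2)$.
\end{proof}

To evaluate the constants we use Cayley's formula~\cite{Cay}: on a given set of $r$ vertices
there are $r^{r-2}$ trees, and hence $r^{r-1}$ rooted trees. The formula plays a similar role
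in~\cite{CKL24}, for the invariant part of the cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
Let $r\ge 2$. Deleting an edge from a tree on $\{1,\dots,r\}$ leaves an unordered pair of
trees on complementary subsets, rooted at the ends of that edge. Joining the roots reverses
this operation, so
\[
(r-1)\,r^{r-2}=\frac12\sum_{p=1}^{r-1}\binom rp\,p^{p-1}(r-p)^{r-p-1}\,.
\]
After division by $(r-1)\cdot(r-1)!$, this says that the numbers $r^{r-1}/r!$
satisfy~\eqref{eq:c}. The first of them is $1$, so $c_r=r^{r-1}/r!$ for all~$r$.
Now substitute in~\eqref{eq:growth}.
\end{proof}

%%%

\section{The lower order terms}\label{sec:lower}

In~\cite{ACM}, Theorem~\ref{thm:asy} is extracted from a description of the series
\[
\alpha_k(z)=\sum_{n\ge 3}a_{n,k}\frac{z^{n-1}}{(n-1)!}
=\sum_{m\ge 0}b_{k+1}(m)\frac{z^m}{m!}\,.
\]
We have bypassed that description, but it is of independent interest, and it too follows
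quickly from~\eqref{eq:rec}. Say that a series has \emph{type $k$} if it equals
$\sum_{r=1}^{k+1}f_r(z)\,e^{rz}$, where each $f_r\in\Qbb[z]$ has as its leading term a
positive multiple of $(-z^2)^{k+1-r}$.

\begin{theorem}[{\cite[Theorem~4.1]{ACM}}]
For $k\ge 1$, the series $\alpha_k$ has type $k$, and the coefficient of $e^{(k+1)z}$ in it
is $(k+1)^k/(k+1)!$.
\end{theorem}

\begin{proof}
We have $\alpha_0=e^z-1-z$. Put $\beta_0=e^z$, which has type $0$, and $\beta_k=\alpha_k$ for
$k\ge 1$. Take $r=k+1\ge 2$ in~\eqref{eq:rec}, multiply by $z^{m-1}/(m-1)!$, and sum over
$m\ge 1$:
\begin{equation}\label{eq:ode}
\beta_k'-\beta_k=\alpha_{k-1}+\sum_{i+j=k-1}\alpha_i\alpha_j'
=\sum_{i+j=k-1}\beta_i\beta_j'-(1+z)\beta_{k-1}'\,.
\end{equation}
Assume that $\beta_j$ has type $j$ for all $j<k$; then so does $\beta_j'$. Each product
$\beta_i\beta_j'$ in~\eqref{eq:ode} involves exactly the exponentials $e^{rz}$ with
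$2\le r\le k+1$, and the leading term of the coefficient of $e^{rz}$ is a positive multiple
of $(-z^2)^{k+1-r}$. The term $-(1+z)\beta_{k-1}'$ involves those with $1\le r\le k$, and
there the leading term is a positive multiple of $-z(-z^2)^{k-r}$, which has smaller degree.
So the right-hand side of~\eqref{eq:ode} is $\sum_{r=1}^{k+1}g_re^{rz}$, where, up to a
positive factor, $g_r$ has leading term $(-z^2)^{k+1-r}$ for $r\ge 2$, and $(-1)^kz^{2k-1}$
for $r=1$.

Now solve $f_r'+(r-1)f_r=g_r$ in $\Qbb[z]$. For $r\ge 2$ the solution has the leading term of
$g_r/(r-1)$. For $r=1$ it is an antiderivative of $g_1$, whose constant term we choose so
that $\sum_rf_r(0)=0$. Then $\sum_rf_re^{rz}$ has type $k$, solves~\eqref{eq:ode}, and
vanishes at~$0$, so it equals $\beta_k$. Finally, expanding the exponentials shows that the
constant $f_{k+1}$ is $\lim_m b_{k+1}(m)/(k+1)^m=c_{k+1}=(k+1)^k/(k+1)!$.
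\end{proof}

%%%

\end{document}
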